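\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The optimal error in the three circles theorem for discrete harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a bounded factor, the optimal error in the $L^2$-three circles theorem of Lippner and Mangoubi on $\Zb^d$, for every $d\geq2$. If the main term carries the constant $A>1$, the error is $n^{-1/2}2^{-\sqrt{32n\log A}}$. For a general symmetric walk with bounded steps the error is governed by a fourth moment~$\kappa$, and it has a phase transition at the Gaussian value $\kappa=2$.
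\end{abstract}

\section{Introduction}
Let $d\geq2$, and let $(S_n)$ be the simple random walk on $\Zb^d$ with $S_0=0$. The growth function of a harmonic $u:\Zb^d\to\Cb$ is $Q_u(n):=\Eb|u(S_n)|^2$. For $A\geq1$ and $n\geq1$ denote by $\Er(A,n)$ the least $\Er\geq0$ such that
\begin{equation}
\label{ineq:3ct}
Q_u(2n)\leq A\sqrt{Q_u(n)Q_u(4n)}+\Er\, Q_u(4n)
\end{equation}
for all harmonic $u$. By the Cauchy--Schwarz inequality, (\ref{ineq:3ct}) passes from the real and imaginary parts of $u$ to $u$, so real valued functions give the same $\Er(A,n)$.

Lippner and Mangoubi discovered that $Q_u$ is absolutely monotonic, i.e., all its forward differences are nonnegative. From this they derived a three circles theorem.
\begin{theorem}[{\cite[Theorem 1.11]{LM1}, \cite[Corollary 1.2]{LM2}}]
\label{thm:LM-upper}
In every dimension, $\Er(2,n)\leq2^{-\sqrt n}$.
\end{theorem}
They conjectured that the power $1/2$ of $n$ is the best possible in each dimension $d\geq2$ \cite[Conjecture 1.14]{LM1}, and later confirmed this in the plane.
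\begin{theorem}[{\cite[Theorem 1.3]{LM2}}]
\label{thm:LM-lower}
If $d=2$, $A\geq1$ and $\eps>0$, then $\Er(A,n)>2^{-n^{1/2+\eps}}$ for infinitely many $n$.
\end{theorem}

Our main result improves both bounds until they meet. Logarithms are natural throughout.
\begin{theorem}
\label{thm:main}
For all $d\geq2$ and $A>1$ there are $c,C>0$ such that for every $n\geq1$
$$\frac{c}{\sqrt n}\,2^{-\sqrt{32n\log A}}\leq\Er(A,n)\leq\frac{C}{\sqrt n}\,2^{-\sqrt{32n\log A}}\ .$$
For $A=1$ one has $c/n\leq\Er(1,n)\leq C/n$, with $c,C>0$ depending on $d$.
\end{theorem}
The lower bound proves the conjecture in all dimensions, for all large $n$ and with no $\eps$. The upper bound replaces the exponent $\sqrt n$ of Theorem~\ref{thm:LM-upper} by $(4.709\ldots)\sqrt n$. It cannot be deduced from absolute monotonicity: the functions $\binom nk$ produce an error with $16$ in place of $32$ (Remark~\ref{rem:gap}).

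It is also asked in \cite{LM2} how the optimal error depends on the walk. Let $\mu$ be a symmetric probability measure on $\Zb^d$ whose support is finite and generates $\Zb^d$, and let $X$ have law $\mu$. Call $u$ harmonic if $\Eb u(x+X)=u(x)$ for all $x$, and define $S_n$, $Q_u$ and $\Er(A,n)$ using steps of law $\mu$. Set
$$\kappa:=\min\left\{\Eb|Z|^4:\ Z=\xi\cdot X,\ \xi\in\Cb^d,\ \Eb|Z|^2=1,\ \Eb Z^2=0\right\}.$$
For Gaussian steps this number would be $2$.

\begin{theorem}
\label{thm:general}
There are $c_0,c,C>0$, depending only on $\mu$, such that the following holds for all $n\geq1$.
\begin{enumerate}
\item[(i)] Let $\kappa<2$ and $k_*:=\sqrt{32n\log A/(2-\kappa)}$. If $1\leq A\leq e^{c_0n}$, then
$$(2A)^{-C}\,\frac{1+k_*}{n}\,2^{-k_*}\leq\Er(A,n)\leq(2A)^{C}\,\frac{1+k_*}{n}\,2^{-k_*}\ .$$
If $A>e^{c_0n}$, then $e^{-Cn}\leq\Er(A,n)\leq2e^{-cn}$.
\item[(ii)] Let $\kappa>2$ and $A\geq1+C/n$. Then $e^{-Cn}\leq\Er(A,n)\leq2e^{-cn}$.
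\item[(iii)] Let $\kappa=2$ and $A>1$. Then $e^{-Cn}\leq\Er(A,n)\leq2e^{-c_An^{2/3}}$. For the simple random walk with holding probability $1/2$ one also has $\Er(A,n)\geq e^{-C_An^{2/3}}$. Here $c_A,C_A>0$ depend on $A$ and $\mu$.
\end{enumerate}
\end{theorem}

The simple random walk with holding probability $p\in[0,1)$ has $\kappa=1/(1-p)$ in every dimension. Indeed, $\kappa\geq1/(1-p)$ by Cauchy--Schwarz, and equality is attained when $\xi$ is proportional to $(e^{\pi ij/d})_{j=1}^d$. Taking $p=0$, we see that Theorem~\ref{thm:main} is a special case of Theorem~\ref{thm:general}(i).

These lazy walks all have the same harmonic functions. Nevertheless, for fixed $A>1$ the order of $-\log\Er(A,n)$ is
$$n^{1/2}\ \mbox{ if } p<\tfrac12,\qquad n^{2/3}\ \mbox{ if } p=\tfrac12,\qquad n\ \mbox{ if } p>\tfrac12\ .$$
Thus the universality of the error suggested by Malinnikova (see \cite[Section 1]{LM2}) fails if the walk is allowed to vary. It fails even among Cayley graphs of $\Zb^2$, since the twelve generators $\pm e_1$, $\pm e_2$, $\pm e_1\pm e_2$, $\pm4e_1$, $\pm4e_2$ give $\kappa=783/361>2$. We do not determine the constants in the exponents in (ii) and (iii), nor the order of the exponent for the other walks with $\kappa=2$.

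We know of no earlier improvement of Theorems~\ref{thm:LM-upper} and~\ref{thm:LM-lower}. Related inequalities with error terms, in which $u$ is measured on balls of the lattice rather than along the walk, are proved in \cite{GM,BLMS,FRRS}.

\subsection{Ideas and outline of proof}
The proof of Theorem~\ref{thm:LM-lower} in \cite{LM2} compares the growth function of a discretization of $z^k/k!$ with $\binom{n+k/4}{k}$, up to constant factors and for $k$ slightly beyond~$\sqrt n$. We borrow from that paper the use of Newton series and of a model family. The number $1/4$ found there turns out to be $\kappa/4$. Our main task is to show that no harmonic function behaves like a model with a smaller parameter. The steps are as follows.
\begin{enumerate}
\item We define harmonic polynomials $u_k$ as the Taylor coefficients of a curve of harmonic exponentials. Such exponentials are classical in the plane, see \cite{Du}. A suitable parameter on the curve makes all terms in the expansion of $Q_{u_k}$ nonnegative.
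\item This gives, for $k$ up to a small multiple of $n$ (Theorem~\ref{thm:comparison}),
$$Q_{u_k}(n)=\frac{n^k}{k!}\exp\left(-\frac{2-\kappa}{4}\,\frac{k^2}{n}+O\Big(\frac kn+\frac{k^3}{n^2}\Big)\right).$$
\item For an arbitrary harmonic $u$, we read the terms of the Newton series of $Q_u(n)$ as a probability distribution. Its mean $N(n)$ is a frequency function, whose increments are given by its variance (Lemma~\ref{lem:almgren}).
\item The difference operators of the lattice satisfy algebraic relations. These force the variance to be at least about $\kappa N^2/(4n)$ (Theorem~\ref{thm:variance}).
\item Summing the last estimate twice shows that a function of frequency $k$ violates logarithmic convexity essentially no more than $u_k$ does (Proposition~\ref{prop:convexity}). It remains to optimize over $k$.
\end{enumerate}

\paragraph{A guide to the reader.}
The examples are built and analyzed in Sections~\ref{sec:example} and~\ref{sec:comparison}, and these suffice for the conjecture. The upper bounds rest on Section~\ref{sec:frequency}, which can be read right after Section~\ref{sec:notations} and which uses one inequality proved in Section~\ref{sec:garding}. Section~\ref{sec:proof} combines the two sides. Section~\ref{sec:more} supplies the lower bounds $e^{-Cn}$ and $e^{-C_An^{2/3}}$. No result of \cite{LM1,LM2} is assumed.

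\section{Basic notations and definitions}
\label{sec:notations}
The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $\mu$ and may change from line to line. We write $(n)_k=n(n-1)\cdots(n-k+1)$ and $x_+=\max(x,0)$, and $[z^k]$ extracts a Taylor coefficient. Put
$$\alpha:=\frac\kappa4,\qquad\beta:=\frac12-\alpha,\qquad\sigma:=\frac\beta8=\frac{2-\kappa}{32},\qquad\rho(k,n):=\frac kn+\frac{k^3}{n^2}\ .$$

Fix a real orthonormal basis $h_0=1,h_1,\ldots,h_m$ of $L^2(\mu)$ in which $h_1,\ldots,h_d$ are linear functions and each $h_j$ is even or odd. Let $J$ be the set of $j>d$ for which $h_j$ is even. For $\zeta\in\Cb^d$ define a linear function on $\Zb^d$ and quadratic forms by
$$Z_\zeta:=\sum_{a=1}^d\zeta_ah_a,\qquad q_j(\zeta):=\tfrac12\Eb\big[h_j(X)Z_\zeta(X)^2\big]\quad(j\in J\cup\{0\}).$$
Then $\Eb|Z_\zeta(X)|^2=|\zeta|^2$ and $q_0(\zeta)=\frac12\sum\zeta_a^2$. Parseval's identity for the even function $Z_\zeta^2$ and the definition of $\kappa$ give
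\begin{equation}
\label{ineq:cone}
\sum_{j\in J}|q_j(\zeta)|^2\geq\alpha|\zeta|^4\qquad\mbox{whenever } q_0(\zeta)=0\ .
\end{equation}

\begin{definition}
For $u,v:\Zb^d\to\Cb$ and $0\leq i\leq m$ let
$$D_iu(x):=\Eb\big[h_i(X)u(x+X)\big],\qquad\langle u,v\rangle_n:=\Eb\, u(S_n)\overline{v(S_n)}\ .$$
\end{definition}
Thus $Q_u(n)=\|u\|_n^2$. The operators $D_i$ commute, and $u$ is harmonic if and only if $D_0u=u$. Parseval's identity in the last step of the walk reads
\begin{equation}
\label{eqn:parseval}
\langle u,v\rangle_{n+1}=\sum_{i=0}^m\langle D_iu,D_iv\rangle_n\ .
\end{equation}
Hence for harmonic $u$ the $l$th forward difference of $Q_u$ is
\begin{equation}
\label{eqn:differences}
Q_u^{(l)}(n)=\sum_{1\leq i_1,\ldots,i_l\leq m}\|D_{i_1}\cdots D_{i_l}u\|_n^2\geq0\ ,
\end{equation}
which is the absolute monotonicity of \cite{LM1}.

On polynomials in $z_0,\ldots,z_m$ we use the Fischer product $\langle\cdot,\cdot\rangle_F$, for which monomials are orthogonal and $\|z^\nu\|_F^2=\nu!$. The adjoint of multiplication by $z_i$ is $\partial_i$. So, if $P,R$ are polynomials with real coefficients, Leibniz' rule gives the well known identity (cf.\ \cite{NS})
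\begin{equation}
\label{eqn:leibniz}
\langle Pf,Rg\rangle_F=\sum_\nu\frac1{\nu!}\big\langle(\partial^\nu R)(\partial)f,\ (\partial^\nu P)(\partial)g\big\rangle_F\ .
\end{equation}

\section{A harmonic discretization of $Z_\omega^k/k!$}
\label{sec:example}
Fix $\omega\in\Cb^d$ with $|\omega|=1$, $q_0(\omega)=0$ and $\Eb|Z_\omega(X)|^4=\kappa$.

\begin{lemma}
\label{lem:curve}
There is a holomorphic curve $\zeta(z)=z\omega+O(z^3)$, defined near $0\in\Cb$, such that in $L^2(\mu)$
\begin{equation}
\label{eqn:curve}
e^{Z_{\zeta(z)}}=1+zZ_\omega+z^2W(z)\ ,
\end{equation}
where $W$ is holomorphic, $W(z)$ is orthogonal to $1$ and to $Z_\omega$, $\|W(0)\|^2=\alpha$, and $\|W(z)\|^2\leq\alpha+C|z|^2$.
\end{lemma}
\begin{proof}
Put $\zeta=z(\omega+y\bar\omega)$. Since $\mu$ is symmetric, $z^{-2}(\Eb e^{Z_\zeta(X)}-1)$ is a holomorphic function of $(z^2,y)$. At $z=0$ it equals $q_0(\omega+y\bar\omega)=y$. The implicit function theorem therefore gives an odd curve $\zeta(z)=z\omega+O(z^3)$ on which $\Eb e^{Z_\zeta(X)}=1$.

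The function $\langle e^{Z_{\zeta(z)}},Z_\omega\rangle=z+O(z^3)$ is odd. Taking it as the new parameter, we obtain an odd curve for which (\ref{eqn:curve}) holds with $W(z)\perp1,Z_\omega$. We have $W(0)=Z_\omega^2/2$, so $\|W(0)\|^2=\alpha$. Finally, $W(0)$ is an even element of $L^2(\mu)$ and $W'(0)$ is an odd one, so $\|W(z)\|^2$ has no first order term.
\end{proof}

\begin{definition}
$u_k(x):=[z^k]\,e^{Z_{\zeta(z)}(x)}$ and $Q_k:=Q_{u_k}$.
\end{definition}
Since $\Eb e^{Z_{\zeta(z)}(X)}=1$, the exponentials $e^{Z_{\zeta(z)}}$ are harmonic. Hence $u_k$ is a harmonic polynomial. Its leading term is $Z_\omega^k/k!$.

\section{Comparison of $Q_k$ with a model family}
\label{sec:comparison}
\subsection{The trinomial model}
\begin{definition}
For $a\geq0$ let
$$g_{k,a}(n):=[t^k](1+t+at^2)^n=\sum_{0\leq j\leq k/2}\frac{(n)_{k-j}}{(k-2j)!\,j!}\,a^j\ .$$
\end{definition}

\begin{lemma}
\label{lem:model}
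If $0\leq a\leq\alpha+1$ and $1\leq k\leq n/2$, then
$$g_{k,a}(n)=\frac{n^k}{k!}\exp\left(\Big(a-\frac12\Big)\frac{k^2}{n}+O(\rho(k,n))\right).$$
\end{lemma}
\begin{proof}
For $a=0$ we have $g_{k,0}(n)=\binom nk$, and the claim follows by expanding $\sum_{i<k}\log(1-i/n)$. For $a>0$ the terms $b_j$ of the sum satisfy
$$(j+1)b_{j+1}=a\,\frac{(k-2j)(k-2j-1)}{n-k+j+1}\,b_j\qquad(0\leq j\leq k/2),$$
with $b_j=0$ for $j>k/2$. Let $s=\sum jb_j/\sum b_j=a\,\partial_a\log g_{k,a}(n)$. Summing over $j$ gives
$$\frac an\big(k(k-1)-4ks\big)\leq s\leq\frac{ak^2}{n-k}\ .$$
Hence $\partial_a\log g_{k,a}(n)=k^2/n+O(\rho(k,n))$. Now integrate in $a$.
\end{proof}

\subsection{Asymptotics of $Q_k$}
\begin{theorem}
\label{thm:comparison}
If $1\leq k\leq cn$, then $g_{k,\alpha}(n)\leq Q_k(n)\leq g_{k,\alpha+Ck/n}(n)$. Consequently,
$$Q_k(n)=\frac{n^k}{k!}\exp\left(-\beta\,\frac{k^2}{n}+O(\rho(k,n))\right).$$
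\end{theorem}
\begin{proof}
By independence of the steps and Lemma~\ref{lem:curve},
$$\sum_{k,l}\langle u_k,u_l\rangle_n\,z^k\bar y^l=\Big(1+z\bar y+(z\bar y)^2\langle W(z),W(y)\rangle\Big)^n .$$
The multinomial theorem gives
\begin{equation}
\label{eqn:Qk-expansion}
Q_k(n)=\sum_{2j+p\leq k}\frac{(n)_{k-j-p}}{(k-2j-p)!\,j!}\,G_{j,p}\ ,
\end{equation}
where
$$G_{j,p}:=[z^p\bar y^p]\langle W(z),W(y)\rangle^j=\big\|[z^p]\,W(z)^{\otimes j}\big\|^2\geq0\ .$$
As $G_{j,0}=\alpha^j$, the terms with $p=0$ add up to $g_{k,\alpha}(n)$. This is the lower bound.

Let $r^2=k/(n-k)$. Raising $p$ by one multiplies the coefficient of $G_{j,p}$ in (\ref{eqn:Qk-expansion}) by $(k-2j-p)/(n-k+j+p+1)\leq r^2$. Moreover, if $k/n$ is small enough,
$$\sum_pG_{j,p}\,r^{2p}=\frac1{2\pi}\int_0^{2\pi}\|W(re^{i\theta})\|^{2j}\,d\theta\leq(\alpha+Cr^2)^j\ .$$
This is the upper bound. The last statement follows from Lemma~\ref{lem:model}.
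\end{proof}

\section{The frequency of a harmonic function}
\label{sec:frequency}
In this section $u$ is any harmonic function and $Q=Q_u$.

\subsection{A monotonicity formula}
Newton's formula reads $Q(n)=\sum_ka_k\binom nk$, where $a_k=Q^{(k)}(0)\geq0$.
\begin{definition}
If $Q(n)>0$, let $K_n$ be a random variable with
$$\Pb(K_n=k)=\frac{a_k\binom nk}{Q(n)}\ .$$
We denote its mean by $N(n)$ and its variance by $V(n)$.
\end{definition}
For $l\leq n$ we have
\begin{equation}
\label{eqn:moments}
Q^{(l)}(n-l)=\sum_{k\geq l}a_k\binom{n-l}{k-l}=Q(n)\,\frac{\Eb(K_n)_l}{(n)_l}\ .
\end{equation}
The case $l=1$ says that
\begin{equation}
\label{eqn:frequency}
\frac{Q(n-1)}{Q(n)}=1-\frac{N(n)}{n}\ .
\end{equation}
So $N$ is a discrete version of $nQ'/Q$, the Gaussian form \cite{Po} of Almgren's frequency. A different discrete Almgren formula, on spheres of a graph, is given in \cite{SS}.

\begin{lemma}
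\label{lem:almgren}
If $Q(n-1)>0$, then
$$N(n)-N(n-1)=\frac{V(n)}{n-N(n)}\geq\frac{V(n)}{n}\ .$$
In particular, $N$ is nondecreasing.
\end{lemma}
\begin{proof}
By (\ref{eqn:frequency}), $\Pb(K_{n-1}=k)=\Pb(K_n=k)\,(n-k)/(n-N(n))$. Multiply by $k$ and sum.
\end{proof}

\subsection{Relations among the difference operators}
We say that a polynomial in $w_1,\ldots,w_m$ has \emph{order at least $l$} if all its monomials have degree at least $l$. The forms $q_j$ are regarded as polynomials in $w_1,\ldots,w_d$.

\begin{lemma}
\label{lem:relations}
There are real polynomials $r_j(w_1,\ldots,w_m)$ such that on harmonic functions
$$q_0(D)=r_0(D),\qquad D_j=q_j(D)+r_j(D)\quad(j\in J),$$
and $D_j=r_j(D)$ for the remaining $j>d$. The order of $r_j$ is at least $4$ for $j\in J\cup\{0\}$, and at least $3$ for the remaining $j$.
\end{lemma}
\begin{proof}
The real linear combinations of the translations $T_x$, $x\in\Zb^d$, form a ring of Laurent polynomials, which acts on harmonic functions. Let $\mathfrak m$ be the ideal generated by all $T_x-1$. By Taylor's formula at $(1,\ldots,1)$, an operator $\sum c_xT_x$ lies in $\mathfrak m^l$ if its symbol $\sum c_xe^{Z_\zeta(x)}$ is $O(|\zeta|^l)$.

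The symbol of $D_i$ is $\Eb[h_i(X)e^{Z_\zeta(X)}]$. By parity and orthogonality it is $1+q_0+O(|\zeta|^4)$ for $i=0$, $\zeta_i+O(|\zeta|^3)$ for $1\leq i\leq d$, $q_i+O(|\zeta|^4)$ for $i\in J$, and $O(|\zeta|^3)$ otherwise. So $D_0-1-q_0(D)$ and $D_j-q_j(D)$, $j\in J$, lie in $\mathfrak m^4$, and the remaining $D_j$ with $j>d$ lie in $\mathfrak m^3$.

For $x$ in the support of $\mu$ we have $T_x=\sum_{i=0}^mh_i(x)D_i$. On harmonic functions this is $1+\sum_{i\geq1}h_i(x)D_i$, and every translation is a product of such $T_x$. Hence each element of $\mathfrak m^l$ acts on harmonic functions as a polynomial in $D_1,\ldots,D_m$ of order at least $l$.
\end{proof}

\subsection{A lower bound on the variance}
For $Q(n)=\binom nk$ the variance is zero. The next theorem is what distinguishes growth functions from general absolutely monotonic functions.

\begin{theorem}
\label{thm:variance}
If $n\geq1$ and $Q(n)>0$, then
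$$V(n)\geq\alpha\,\frac{N(n)^2}{n}-C\rho(N(n),n)\ .$$
\end{theorem}
\begin{proof}
Write $K,N,V$ for $K_n,N(n),V(n)$, normalize $Q(n)=1$, and put
$$t=N/n\leq1,\qquad\eta=t^3+t/n\ .$$
We have to show that $V/n\geq\alpha t^2-C\eta$. Fix an integer $L\geq4$ larger than the degrees of all the $r_j$. We may assume that $n\geq4L$, $t>0$ and $V/n\leq\alpha t^2$, since the claim is trivial otherwise.

\medskip\noindent\emph{Step 1: Remainders.}
Let $M_l=\Eb(K/n)^l$, which is nonincreasing in $l$. For $l\geq2$ we have $\Eb|K/n-t|^l\leq V/n^2\leq\alpha t^2/n$. So $M_l\leq C(t^l+t^2/n)$ for $l=2,3,4$. Since $M_1=t$ and $t^2/\sqrt n\leq\eta$, it follows that
\begin{equation}
\label{ineq:small}
M_1/n+M_2/n+M_3+\sqrt{M_2M_4}\leq C\eta\ .
\end{equation}
By (\ref{eqn:differences}) and (\ref{eqn:moments}), $Q^{(l)}(n')\leq M_l$ for $0\leq n'\leq n-l$. Applying this to each monomial, we see that a fixed polynomial $r$ of order at least $l$ satisfies
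\begin{equation}
\label{ineq:order}
\|r(D)u\|_{n'}^2\leq C_rM_l\qquad\mbox{for } 0\leq n'\leq n-\deg r\ .
\end{equation}
We will compare both $V/n$ and $\alpha t^2$ with
$$b:=\sum_{j\in J}\|v_j\|_{n-L}^2,\qquad\mbox{where } v_j:=q_j(D)u\ .$$

\medskip\noindent\emph{Step 2: $V/n\geq b-C\eta$.}
As in the Cram\'er--Rao inequality, we bound the variance by pairing with a test vector. To a harmonic $v$ attach the homogeneous polynomials in $z_0,\ldots,z_m$
$$\psi_l^v(z):=\sum_{|\nu|=l}\frac{z^\nu}{\nu!}D^\nu v(0)\ .$$
Then $\partial_i\psi_l^v=\psi_{l-1}^{D_iv}$, and iterating (\ref{eqn:parseval}) gives $\langle\psi_l^v,\psi_l^{v'}\rangle_F=\langle v,v'\rangle_l/l!$. Set
$$\Psi:=(n-N-z_0\partial_0)\psi_n^u\ .$$
By (\ref{eqn:differences}), the part of $\psi_n^u$ of degree $n-k$ in $z_0$ has squared norm $a_k\binom nk/n!$. Therefore $\|\Psi\|_F^2=V/n!$.

Let $r_{j,l}$ be the part of $r_j$ of degree $l$. For $j\in J$ we homogenize the relation of Lemma~\ref{lem:relations}:
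$$P_j(w_0,\ldots,w_m):=w_0^{L-1}w_j-w_0^{L-2}q_j-\sum_{l=4}^Lw_0^{L-l}r_{j,l}\ .$$
The operator $P_j(D)$ annihilates all harmonic functions, so $P_j(\partial)\psi_l^v=0$ for every harmonic $v$. The test vector is
$$\Phi:=\sum_{j\in J}P_j\,\psi_{n-L}^{v_j}\ .$$

Let $R_j=w_0\,\partial P_j/\partial w_0$. Commuting $P_j(\partial)$ with $z_0\partial_0$ gives $P_j(\partial)\Psi=-R_j(\partial)\psi_n^u$. Moreover,
$$R_j=(L-1)P_j+w_0^{L-2}q_j+\sum_{l=4}^L(l-1)w_0^{L-l}r_{j,l}\ ,$$
so $R_j(D)u=v_j+\sum_l(l-1)r_{j,l}(D)u$. By (\ref{ineq:order}) and (\ref{ineq:small}),
\begin{equation}
\label{eqn:pairing}
(n-L)!\,\langle\Psi,\Phi\rangle_F=-\sum_{j\in J}\langle R_j(D)u,v_j\rangle_{n-L}=-b+O(\eta)\ .
\end{equation}

Next, (\ref{eqn:leibniz}) gives
$$\|\Phi\|_F^2=\sum_{|\nu|\leq L}\ \sum_{i,j\in J}\frac{\big\langle(\partial^\nu P_i)(D)v_j,\ (\partial^\nu P_j)(D)v_i\big\rangle_{n-2L+|\nu|}}{\nu!\,(n-2L+|\nu|)!}\ .$$
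After setting $D_0=1$, each entry is a polynomial in $D_1,\ldots,D_m$ of order at least $2$ and degree at most $L-|\nu|+2$, applied to $u$. So (\ref{ineq:order}) applies. We multiply by $(n-2L+1)!$ and sort the terms.
\begin{itemize}
\item The terms with $\nu=0$ vanish, because the $v_j$ are harmonic.
\item The terms with $|\nu|\geq2$ contribute $O(M_2/n)$.
\item For $0\leq a\leq d$, the polynomial $\partial_aP_i|_{w_0=1}$ has no constant term. So the terms with $\partial^\nu=\partial_a$ contribute $O(M_3)$.
\item For $a>d$ we have $\partial_aP_i|_{w_0=1}=\delta_{ai}-\partial_ar_i$. Together these terms contribute $\sum_{j\in J}\|v_j\|_{n-2L+1}^2+O(\sqrt{M_2M_4})$. The last sum is at most $b$, since growth functions are nondecreasing.
\end{itemize}
Hence $(n-2L+1)!\,\|\Phi\|_F^2\leq b+C\eta$. By (\ref{eqn:pairing}) and Cauchy--Schwarz,
$$V\geq\frac{n!\,(n-2L+1)!}{(n-L)!^2}\cdot\frac{(b-C\eta)_+^2}{b+C\eta}\geq n\,(b-3C\eta)\ ,$$
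because the first factor equals $(n)_L/(n-L)_{L-1}\geq n$.

\medskip\noindent\emph{Step 3: $b\geq\alpha t^2-C\eta$.}
Apply Lemma~\ref{lem:garding} below to $f=\psi_{n-L+2}^u$ and multiply by $(n-L)!$. Since $q_0(D)u=r_0(D)u$, (\ref{ineq:order}) gives
$$b\geq\alpha\sum_{1\leq i,j\leq d}\|D_iD_ju\|_{n-L}^2-CM_1/n-C\sqrt{M_2M_4}\ .$$
By Lemma~\ref{lem:relations} and (\ref{ineq:order}), extending the sum to all $1\leq i,j\leq m$ changes it by $O(M_3)$. The extended sum is
$$Q^{(2)}(n-L)\geq Q^{(2)}(n-2)-LM_3=\frac{\Eb K(K-1)}{n(n-1)}-LM_3\geq t^2-\frac tn-LM_3\ .$$
In view of (\ref{ineq:small}), this completes Step 3 and the proof.
\end{proof}

\subsection{From the frequency to three circles}
\begin{proposition}
\label{prop:convexity}
Suppose $Q(2n)>0$ and let $k=N(2n)$. Then
\begin{equation}
\label{ineq:doubling}
Q(2n)\leq2^{1-k}Q(4n)\ .
\end{equation}
If $k\leq n/2$, then also
\begin{equation}
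\label{ineq:convexity}
Q(2n)\leq\exp\Big(\sigma\frac{k^2}{n}+C\rho(k,n)\Big)\sqrt{Q(n)Q(4n)}\ .
\end{equation}
\end{proposition}
\begin{proof}
For $j>2n$ we have $N(j)\geq k$, so $Q(j-1)/Q(j)\leq e^{-k/j}$ by (\ref{eqn:frequency}). Since $\sum_{2n<j\leq4n}1/j\geq\log2-1/(4n)$ and $k\leq2n$, we get (\ref{ineq:doubling}).

Let now $k\leq n/2$ and $\rho=\rho(k,n)$. By downward induction from $j=2n$, using (\ref{eqn:frequency}) and Lemma~\ref{lem:almgren}, we have $Q(j)>0$ and $N(j)\leq k$ for $n\leq j\leq2n$. Set
$$k'=k+\frac{\alpha k^2}{2n},\qquad\tilde N(j)=k'-\frac{\alpha k^2}{j}\ .$$
We claim that
\begin{equation}
\label{ineq:N}
\begin{aligned}
N(j)&\geq\tilde N(j)-C\rho&&\mbox{for } 2n\leq j\leq4n,\\
N(j)&\leq\tilde N(j)+C\rho&&\mbox{for } n\leq j\leq2n.
\end{aligned}
\end{equation}
If $|N(j)-k|>\alpha k^2/n$, this follows from the monotonicity of $N$, because $|\tilde N(j)-k|\leq\alpha k^2/n$. Otherwise $N(i)=k+O(k^2/n)$ for all $i$ between $j$ and $2n$. For such $i>n$, Lemma~\ref{lem:almgren} and Theorem~\ref{thm:variance} give
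$$N(i)-N(i-1)\geq\frac{\alpha k^2}{i(i-1)}-\frac{C\rho}{n}=\tilde N(i)-\tilde N(i-1)-\frac{C\rho}{n}\ .$$
Summing, and using $N(2n)=\tilde N(2n)$, we obtain (\ref{ineq:N}).

By (\ref{eqn:frequency}), $\log(Q(j)/Q(j-1))=-\log(1-y)$ with $y=N(j)/j$. For $2n<j\leq4n$ we use $-\log(1-y)\geq y+y^2/2$ and $y\geq k/j$. For $n<j\leq2n$ we use $y\leq k/j\leq1/2$ and $-\log(1-y)\leq y+y^2/2+y^3$. In both cases we estimate the linear term by (\ref{ineq:N}). As
$$\frac{\tilde N(j)}{j}+\frac{k^2}{2j^2}=\frac{k'}{j}+\frac{\beta k^2}{j^2}\ ,$$
summation over $j$ yields
\begin{align*}
\log\frac{Q(4n)}{Q(2n)}&\geq k'\log2+\frac{\beta k^2}{4n}-C\rho\ ,\\
\log\frac{Q(2n)}{Q(n)}&\leq k'\log2+\frac{\beta k^2}{2n}+C\rho\ .
\end{align*}
Subtracting and dividing by $2$ gives (\ref{ineq:convexity}).
\end{proof}

\section{The optimal error: Proof of Theorem~\ref{thm:general}}
\label{sec:proof}
For harmonic $u$ with $Q_u(2n)>0$ put
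$$e(u):=\frac{Q_u(2n)}{Q_u(4n)}\left(1-A\frac{\sqrt{Q_u(n)Q_u(4n)}}{Q_u(2n)}\right),$$
so that $\Er(A,n)=\sup_ue(u)_+$. When $\kappa<2$, note that $\sigma k_*^2/n=\log A$.

\begin{proof}[Proof of the upper bounds]
Let $k=N(2n)$. By Proposition~\ref{prop:convexity} we always have $e(u)\leq2^{1-k}$. Since $1-e^{-y}\leq y$, we also have
\begin{equation}
\label{ineq:e}
e(u)\leq2^{1-k}\Big(\sigma\frac{k^2}{n}+C\rho(k,n)-\log A\Big)_+\qquad\mbox{if } k\leq n/2\ .
\end{equation}
Assume that $e(u)>0$.

(i) Let $A\leq e^{c_0n}$ with $c_0\leq\sigma/16$, so that $k_*\leq n/4$. If $k>n/2$, then $e(u)\leq2^{1-n/4}2^{-k_*}\leq Cn^{-1}2^{-k_*}$. Otherwise write $k=k_*+x$. Then $k^2-k_*^2\leq k(x+x_+)$ and $k^2/n\leq\sigma^{-1}\log A+x_+$. So the bracket in (\ref{ineq:e}) is at most
$$\frac kn\big(\sigma x+Cx_++C(1+\log A)\big)\ .$$
It is positive, and hence $x\geq-C(1+\log A)$. Using $k\leq(1+k_*)(1+x_+)$ we conclude that
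$$e(u)\leq C(1+\log A)(1+x_+)^22^{-x}\cdot\frac{1+k_*}{n}2^{-k_*}\leq(2A)^C\,\frac{1+k_*}{n}2^{-k_*}\ .$$
If $A>e^{c_0n}$, the bracket in (\ref{ineq:e}) is at most $Ck-c_0n$. So $k\geq cn$, and $e(u)\leq2^{1-cn}$.

(ii) Here $\sigma<0$. If $k\leq cn$ with $c$ small, then
$$\sigma\frac{k^2}{n}+C\rho(k,n)\leq\frac1n\Big(Ck-\frac{|\sigma|}{2}k^2\Big)\leq\frac{C'}{n}\ .$$
If $A\geq1+e^{C'}/n$, then $\log A\geq C'/n$. So (\ref{ineq:e}) forces $k>cn$, and $e(u)\leq2^{1-cn}$.

(iii) Here $\sigma=0$. By (\ref{ineq:e}), either $k>n/2$ or $C\rho(k,n)>\log A$. In both cases $k\geq c_An^{2/3}$, and we use $e(u)\leq2^{1-k}$ again.
\end{proof}

\begin{proof}[Proof of the lower bounds]
The bounds $e^{-Cn}$ and $e^{-C_An^{2/3}}$ are Propositions~\ref{prop:halfspace} and~\ref{prop:lazy}. It remains to treat $\kappa<2$ and $A\leq e^{c_0n}$. Let
$$k=\lceil k_*+B(1+\log A)\rceil=:k_*+x$$
with a constant $B\geq1$, and suppose for the moment that $k\leq c_1n$, where $c_1\leq1$ is small. Then $k^2/n\leq\sigma^{-1}\log A+2c_1x$, and Theorem~\ref{thm:comparison} gives
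\begin{align*}
\log\frac{Q_k(2n)}{A\sqrt{Q_k(n)Q_k(4n)}}&\geq\sigma\frac{k^2-k_*^2}{n}-C\rho(k,n)\\
&\geq\frac kn\big(\sigma x-C-C\sigma^{-1}\log A-2Cc_1x\big)\ .
\end{align*}
Choose $c_1$ with $2Cc_1\leq\sigma/2$, and then $B$ so large that the last expression is at least $k/n$. Finally choose $c_0$ and $n_0$ so that $k\leq c_1n$ does hold whenever $A\leq e^{c_0n}$ and $n\geq n_0$. By Theorem~\ref{thm:comparison} again,
$$e(u_k)\geq2^{-k}e^{-Ck^2/n}\big(1-e^{-k/n}\big)\geq(2A)^{-C}\,\frac{1+k_*}{n}2^{-k_*}\ ,$$
since $k\geq1+k_*$ and both $x$ and $k^2/n$ are $O(1+\log A)$. For $n<n_0$ the claim follows from Proposition~\ref{prop:halfspace} after enlarging $C$.
\end{proof}

\begin{remark}
\label{rem:gap}
By Lemma~\ref{lem:model}, the last computation applies to $g_{k,0}(n)=\binom nk$ with $\sigma=1/16$. So for fixed $A>1$ absolutely monotonic functions require an error of order at least $n^{-1/2}2^{-\sqrt{16n\log A}}$. For the simple random walk in dimension $d\geq k$, the growth function of $x_1\cdots x_k$ is a multiple of $\binom nk$ \cite[Section 4]{LM1}. Hence the constant $C$ in Theorem~\ref{thm:main} has to depend on $d$, although the exponent does not.
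\end{remark}

\section{Two more families of examples}
\label{sec:more}
\subsection{Functions vanishing on a half space}
\begin{proposition}
\label{prop:halfspace}
For every $\mu$, $A\geq1$ and $n\geq1$ we have $\Er(A,n)\geq e^{-Cn}$.
\end{proposition}
\begin{proof}
Write $y^x=\prod y_i^{x_i}$. The hypersurface $\{y\in(\Cb^*)^d:\Eb y^X=1\}$ is nonempty and has dimension $d-1\geq1$, so it contains an irreducible algebraic curve. The coordinates are meromorphic functions on the compact Riemann surface of this curve, and one of them has a pole. In a suitably scaled local parameter at this pole, $y_i(z)=z^{-\nu_i}f_i(z)$, where $\nu\in\Zb^d\setminus\{0\}$ and the $f_i$ are holomorphic and zero free on $|z|\leq1$. Let $H>0$ be the maximum of $\nu\cdot x$ on the support of $\mu$, attained at $x_0$. The function
$$u(x):=\frac1{2\pi i}\int_{|z|=1}y(z)^x\,z^{(n+1)H-1}\,dz$$
is harmonic, and $|u(x)|\leq e^{C|x|}$. It vanishes when $\nu\cdot x<(n+1)H$, and it equals $f(0)^x$ at $x=(n+1)x_0$. Therefore $Q_u(n)=0$, $Q_u(2n)\geq Q_u(n+1)\geq e^{-Cn}$ and $Q_u(4n)\leq e^{Cn}$.
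\end{proof}

\subsection{The critical lazy walk}
\begin{proposition}
\label{prop:lazy}
Let $\mu(0)=1/2$ and $\mu(\pm e_j)=1/(4d)$. Then $\Er(A,n)\geq e^{-C_An^{2/3}}$ for all $n\geq1$.
\end{proposition}
\begin{proof}
Let $\theta_j=e^{\pi ij/d}$, and define $\xi(z)\in\Cb^d$ near $0$ by $\sinh(\xi_j/2)=\theta_jz/\sqrt2$. Then
$$\cosh\xi_j=1+\theta_j^2z^2,\qquad\sinh\xi_j=\sqrt2\,\theta_jz\sqrt{1+\theta_j^2z^2/2}\ .$$
Since $\sum\theta_j^2=0$, the function $e^{\xi(z)\cdot x}$ is harmonic. With $\tau=z\bar y$ and $\delta=\frac1d\sum\theta_j^4\in\{0,1\}$, we compute
\begin{align*}
\Eb\, e^{(\xi(z)+\overline{\xi(y)})\cdot X}&=1+\frac{\tau^2}{2}+\frac\tau d\sum_{j=1}^d\sqrt{1+\theta_j^2z^2/2}\,\sqrt{1+\bar\theta_j^2\bar y^2/2}\\
&=1+\tau+\frac{\tau^2}{2}+\frac{\tau^3}{16}-\frac{\delta\tau}{32}(z^4+\bar y^4)+O_8\ ,
\end{align*}
where $O_8$ stands for terms of total degree at least $8$ in $z,\bar y$. Replace $\xi(z)$ by $\xi(z+\delta z^5/32)$. This removes the term containing $\delta$, and the expectation becomes $e^{\tau+\chi(z,\bar y)}$ with $\chi=-\frac5{48}\tau^3+O_8$.

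Let $\tilde u_k(x)=[z^k]e^{\xi(z)\cdot x}$, let $\tilde Q_k$ be its growth function, and put $r=\sqrt{k/n}$. Then
$$\tilde Q_k(n)=[z^k\bar y^k]\,e^{nz\bar y}e^{n\chi}=\frac{n^k}{k!}\sum_{p\geq0}\frac{(k)_p}{k^p}\,[z^p\bar y^p]\,e^{n\chi(rz,r\bar y)}\ .$$
Suppose that $n\to\infty$ and $k^3/n^2\to Y\in(0,\infty)$. Then $e^{n\chi(rz,r\bar y)}\to e^{-5Y\tau^3/48}$ uniformly for $|z|,|y|\leq2$. By Cauchy's estimates the $p$th term of the sum is $O(4^{-p})$, with a constant depending on $Y$. By dominated convergence the sum tends to $e^{-5Y/48}$.

Take $k=\lceil(Yn^2)^{1/3}\rceil$ and apply this at the times $n,2n,4n$. We find that $2^k\tilde Q_k(2n)/\tilde Q_k(4n)$ has a positive limit, and that
$$\frac{\tilde Q_k(2n)}{\sqrt{\tilde Q_k(n)\tilde Q_k(4n)}}\to e^{15Y/512}\ .$$
If $Y$ is chosen with $e^{15Y/512}>A$, then $2^ke(\tilde u_k)$ has a positive limit. This proves the claim for large $n$, and Proposition~\ref{prop:halfspace} covers the remaining values.
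\end{proof}

\section{A G\aa rding inequality on the cone $q_0=0$}
\label{sec:garding}
Here we turn the pointwise bound (\ref{ineq:cone}) into the operator inequality used in Theorem~\ref{thm:variance}. The method is the wave packet proof of the sharp G\aa rding inequality (cf.\ \cite{CF}), with a Lagrange multiplier for the constraint. For a polynomial $f$ in $z_0,\ldots,z_m$ let
$$\Gamma_1=\sum_{1\leq i\leq d}\|\partial_if\|_F^2,\qquad\Gamma_2=\sum_{1\leq i,j\leq d}\|\partial_i\partial_jf\|_F^2\ .$$

\begin{lemma}
\label{lem:garding}
$$\sum_{j\in J}\|q_j(\partial)f\|_F^2\geq\alpha\Gamma_2-C\Gamma_1-C\sqrt{\Gamma_2}\,\|q_0(\partial)f\|_F\ .$$
\end{lemma}
\begin{proof}
Split $f$ according to the degree in $z_1,\ldots,z_d$ and to the monomial in the other variables. All the squared norms above are additive under this splitting. By Cauchy--Schwarz we may therefore assume that $f$ is a homogeneous polynomial of degree $k$ in $z=(z_1,\ldots,z_d)$, with $\|f\|_F=1$. Then $\Gamma_1=k$ and $\Gamma_2=k(k-1)$, and only $k\geq2$ needs proof.

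The Fischer product is the inner product of $L^2(\gamma)$, where $\gamma$ has density $\pi^{-d}e^{-|z|^2}$ on $\Cb^d$ \cite{Ba}. By homogeneity,
$$\int|z|^2|f|^2d\gamma=k+d,\qquad\int|z|^4|f|^2d\gamma=(k+d)(k+d+1)\ .$$
By (\ref{eqn:leibniz}), $\|q_jf\|_F^2\leq\|q_j(\partial)f\|_F^2+Ck$. So, with $G(z):=\sum_{j\in J}|q_j(z)|^2-\alpha|z|^4$,
\begin{equation}
\label{ineq:antiwick}
\sum_{j\in J}\|q_j(\partial)f\|_F^2-\alpha\Gamma_2\geq\int G|f|^2d\gamma-Ck\ .
\end{equation}

We claim that there is a smooth $\lambda:\Cb^d\setminus\{0\}\to\Cb$, positively homogeneous of degree $2$, such that
\begin{equation}
\label{ineq:multiplier}
G\geq\re(\lambda\bar q_0)\ .
\end{equation}
Near a point where $q_0\neq0$, take $\lambda=G/\bar q_0$. Near a nonzero point where $q_0=0$ we have $dq_0\neq0$, so there are local coordinates $(q_0,y)$. Taylor's formula gives $G(q_0,y)=G(0,y)+\re(\lambda\bar q_0)$ with $\lambda$ smooth, and $G(0,y)\geq0$ by (\ref{ineq:cone}). Glue these local solutions by a partition of unity, restrict to the unit sphere, and extend by homogeneity. This proves the claim.

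Extended by $\lambda(0)=0$, the function $\lambda$ has a Lipschitz gradient. Integration by parts gives $\int\bar z_a\varphi\,\bar g\,d\gamma=\int(\partial_a\varphi)\,\bar g\,d\gamma$ for holomorphic polynomials $g$, and we may use this with $\varphi=\lambda f$, $\varphi=\partial_a(\lambda f)$ and $\varphi=f\partial_a\lambda$. We obtain
\begin{align*}
\int\lambda\bar q_0|f|^2d\gamma&=\frac12\sum_{a=1}^d\int\partial_a^2(\lambda f)\,\bar f\,d\gamma\\
&=\int\lambda\,\big(q_0(\partial)f\big)\bar f\,d\gamma+\sum_{a=1}^d\int\Big(\bar z_a\partial_a\lambda-\frac12\partial_a^2\lambda\Big)|f|^2d\gamma\ .
\end{align*}
Since $|\lambda|\leq C|z|^2$, the first term on the last line is $O(k\|q_0(\partial)f\|_F)$ by Cauchy--Schwarz. The second is bounded by $C\int(1+|z|^2)|f|^2d\gamma\leq Ck$. Together with (\ref{ineq:antiwick}), (\ref{ineq:multiplier}) and $k\leq\sqrt{2\Gamma_2}$, this proves the lemma.
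\end{proof}

\end{document}
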